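\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem*{main}{Main Theorem}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\range}{range}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\F}{\mathcal F}

\title[Coherent Systems and Infinitely Many Colours]{Coherent Systems and the Failure of the Balanced Baumgartner-Hajnal-Todorcevic Theorem for Infinitely Many Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah extended the Balanced Baumgartner-Hajnal-Todorcevic Theorem to infinitely many colours, for regular cardinals above a strongly compact cardinal. We show that his conclusion is not provable in ZFC at any regular cardinal, however large, even for countably many colours and a tail of order-type $\omega$:
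\begin{main}
If $V=L$, then every regular uncountable cardinal $\kappa$ that is not weakly compact satisfies
\[
\left(2^{<\kappa}\right)^+\not\to(\kappa+\omega)^2_{\aleph_0}.
\]
At any uncountable $\kappa=\kappa^{<\kappa}$, the same relation can be forced without collapsing cardinals or adding sequences of length $<\kappa$.
\end{main}
In particular, the strongly compact cardinal in Shelah's theorem cannot be replaced by a measurable one. The theorem answers a question of Brodsky about nonspecial trees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Background}

\subsection{Ordinal Goals in the Erd\H os-Rado Theorem}

Let $\kappa$ be an infinite regular cardinal. The Erd\H os-Rado Theorem~\cite{ER} for pairs states that
\[
\left(2^{<\kappa}\right)^+\to(\kappa+1)^2_\mu\qquad\text{for every }\mu<\kappa .
\]
How far beyond $\kappa+1$ can the homogeneous set be made to reach? For finitely many colours, the answer is given by the following theorem, in which $\log\kappa$ is the least cardinal $\tau$ with $2^\tau\ge\kappa$.

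\begin{theorem}[Baumgartner, Hajnal, Todorcevic {\cite[Theorem~3.1]{BHT}}]\label{BHT}
For $\xi<\log\kappa$ and $k<\omega$, we have $(2^{<\kappa})^+\to(\kappa+\xi)^2_k$.
\end{theorem}

Brodsky~\cite{Brodsky} showed that the cardinal $(2^{<\kappa})^+$ may be replaced here by any tree that is not a union of $2^{<\kappa}$ antichains, that is, by any non-$(2^{<\kappa})$-special tree.

The bound $\log\kappa$ cannot be raised in ZFC. If $V=L$ and $\kappa$ is regular, uncountable and not weakly compact, then
\begin{equation}\label{old}
\kappa^+\not\to(\kappa+\log\kappa)^2_2
\qquad\text{and}\qquad
\kappa^+\not\to(\kappa+2)^2_{\log\kappa}.
\end{equation}
The first relation is due to Rebholz~\cite{Rebholz} for successor $\kappa$ and to Donder for inaccessible $\kappa$; see~\cite[Section~3]{Kanamori} for both relations.

\subsection{Infinitely Many Colours}

Each counterexample in~\eqref{old} needs either the tail or the number of colours to reach $\log\kappa$. When both are smaller, there is a positive result under a large cardinal hypothesis.

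\begin{theorem}[Shelah~\cite{Shelah}]\label{Shelah}
If $\sigma\le\kappa$ is strongly compact and $\xi,\mu<\sigma$, then $(2^{<\kappa})^+\to(\kappa+\xi)^2_\mu$.
\end{theorem}

An exposition appears in~\cite[Section~6]{HL}. It is natural to hope that the strongly compact cardinal is an artefact of the proof, and that it suffices for $\kappa$ to be large compared with $\xi$ and $\mu$. Brodsky~\cite[Question~1]{Brodsky} asks for this in the setting of trees: for regular $\kappa>\aleph_1$ and $\xi,\mu<\log\kappa$, does
\begin{equation}\label{question}
\text{non-$\left(2^{<\kappa}\right)$-special tree }\to(\kappa+\xi)^2_\mu\ ?
\end{equation}

We show that no condition on the size of $\kappa$ is enough. The relation can fail for $\xi=\mu=\omega$, with the simplest tree as the resource.

\begin{theorem}[Main Theorem]\label{main}
Let $\kappa$ be a regular uncountable cardinal.
\begin{enumerate}
\item If $V=L$ and $\kappa$ is not weakly compact, then
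\[
\left(2^{<\kappa}\right)^+=\kappa^+\not\to(\kappa+\omega)^2_{\aleph_0}.
\]
\item If $\kappa^{<\kappa}=\kappa$, then the same relation holds in a forcing extension that preserves cardinals and has no new sequences of ordinals of length $<\kappa$.
\end{enumerate}
\end{theorem}

For $\kappa=\aleph_1$, part~(1) follows from~\eqref{old}. For every larger $\kappa$ we have $\omega<\log\kappa$ in $L$, and~\eqref{old} does not apply.

The proof follows the general plan of the counterexamples of Prikry~\cite{Prikry} and Rebholz~\cite{Rebholz}. Each pair $x<y$ of points of $\kappa^+$ is assigned a level $\rho(x,y)<\kappa$, and its colour is chosen at that level so as to defeat the sets of higher points that are already present there. When the tail has length $\log\kappa$, one can diagonalize against these sets. With countably many colours and a countable tail, we must instead defeat all of them at once. We do this by giving each point $y$, at each level $\alpha$, a \emph{label} $g_\alpha(y)$, which is the isomorphism type of a finite structure. The heart of the paper is the No-Return Lemma (Lemma~\ref{noreturn}): if infinitely many points share a label at some level, then they cannot keep showing that same label at the levels that separate them from one another.

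Several ingredients are borrowed. Coherent sequences and subadditive functions $\rho$ are central to Todorcevic's theory of walks~\cite{Walks}, and the finite closures that we use resemble his full lower traces. The extraction of $\rho$ from a morass is well known; see~\cite{Morgan}. Morasses with linear limits are due to Velleman~\cite{Velleman2}, and their existence in $L$ to Donder~\cite{Donder}.

Section~\ref{systems} defines coherent systems and their labels, and Section~\ref{consequences} discusses consequences and open questions. Sections~\ref{morasses} and~\ref{forcing} give two independent constructions of coherent systems. The remaining sections prove the No-Return Lemma and the Main Theorem.

\section{Notation}

From now on, $\kappa$ is a regular uncountable cardinal. We refer to ordinals below $\kappa$ as \emph{levels}, and to the ordinals below $\kappa^+$ that are being coloured as \emph{points}.

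The relation $\lambda\to(\alpha)^2_\mu$ means that for every colouring $c:[\lambda]^2\to\mu$ there is a set of order-type $\alpha$ on whose pairs $c$ is constant. When we write $c(x,y)$ or $\rho(x,y)$, we assume $x<y$. For a tree, only pairs of comparable nodes are coloured, and the homogeneous set must be a chain.

Functions are sets of ordered pairs. We write $s\subseteq^* t$ if $s\setminus t$ is finite, and $s=^*t$ if both $s\subseteq^*t$ and $t\subseteq^*s$. For partial functions, $s(\xi)\simeq t(\eta)$ means that the two sides are either both undefined, or both defined and equal.

\section{Coherent Systems and Their Labels}\label{systems}

\subsection{Coherent Systems}

\begin{definition}
A \emph{coherent system at $\kappa$} consists of functions $\eps_\alpha:\alpha\to2$ for $\alpha<\kappa$, partial functions $s_y$ from $\kappa$ to $2$ for $y<\kappa^+$, and a function $\rho:[\kappa^+]^2\to\kappa$, such that:
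\begin{enumerate}
\item[(S1)] $\eps_\tau=^*\eps_\alpha\rest\tau$ whenever $\tau<\alpha<\kappa$;
\item[(S2)] $s_y\rest\alpha\subseteq^*\eps_\alpha$ for all $y$ and $\alpha$;
\item[(S3)] for $x<y$, both $s_x$ and $s_y$ are defined at $\rho(x,y)$, and their values there are different;
\item[(S4)] for $x<y<z$,
\[
\rho(x,y)\le\max\{\rho(x,z),\rho(y,z)\},\qquad
\rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\};
\]
\item[(S5)] $\left|\{x<y:\rho(x,y)\le\gamma\}\right|<\kappa$ for all $y<\kappa^+$ and $\gamma<\kappa$.
\end{enumerate}
\end{definition}

One may think of $s_y$ as the history of the point $y$, and of $\eps_\alpha$ as the history that level $\alpha$ regards as the default. The Main Theorem will be derived from the following theorem of ZFC, which does not even require the lower part of the set to be homogeneous.

\begin{theorem}\label{colouring}
Suppose there is a coherent system at $\kappa$. Then there is a colouring $c:[\kappa^+]^2\to\omega$ with the following property. Whenever $Y\subseteq\kappa^+$ has order-type $\omega$ and is homogeneous in colour $j$, we have
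\[
\left|\{x<\min Y: c(x,y)=j\text{ for all }y\in Y\}\right|<\kappa .
\]
In particular, $\kappa^+\not\to(\kappa+\omega)^2_{\aleph_0}$.
\end{theorem}

\subsection{Closed Sets and Labels}

Fix a coherent system. For $\tau<\alpha<\kappa$ and $y<\kappa^+$, define the finite sets
\begin{align*}
J(\tau,\alpha)&=\{\xi<\tau:\eps_\tau(\xi)\ne\eps_\alpha(\xi)\},\\
Z_\alpha(y)&=\{\xi\in\alpha\cap\dom s_y:s_y(\xi)\ne\eps_\alpha(\xi)\}.
\end{align*}

\begin{definition}
A set $K\subseteq\alpha$ is \emph{$\alpha$-closed} if $J(\tau,\alpha)\subseteq K$ for every $\tau\in K$. We let $K_\alpha(y)$ be the smallest $\alpha$-closed set that includes $Z_\alpha(y)$.
\end{definition}

A union of $\alpha$-closed sets is clearly $\alpha$-closed.

\begin{lemma}\label{closed}
Let $K$ be $\alpha$-closed, and let $y<\kappa^+$.
\begin{enumerate}
\item $K_\alpha(y)$ is finite.
\item If $\sigma,\tau\in K\cup\{\alpha\}$, $\xi<\min\{\sigma,\tau\}$, and $\eps_\sigma(\xi)\ne\eps_\tau(\xi)$, then $\xi\in K$.
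\item If $Z_\alpha(y)\subseteq K$ and $\gamma\in K$, then $K_\gamma(y)\subseteq K\cap\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Each $J(\tau,\alpha)$ is a finite subset of $\tau$, so this follows from K\"onig's Lemma.
\item One of $\eps_\sigma(\xi)$ and $\eps_\tau(\xi)$ differs from $\eps_\alpha(\xi)$.
\item By~(2), the set $K\cap\gamma$ is $\gamma$-closed. It includes $Z_\gamma(y)$, because $Z_\gamma(y)\subseteq Z_\alpha(y)\cup J(\gamma,\alpha)$.\qedhere
\end{enumerate}
\end{proof}

\begin{definition}
The \emph{label} $g_\alpha(y)$ is the isomorphism type of the finite ordered set $K_\alpha(y)\cup\{\alpha\}$, together with the values that $s_y$ and the functions $\eps_\tau$ take on it. That is, $g_\alpha(y)=g_\beta(z)$ iff there is an increasing bijection
\[
\varphi:K_\alpha(y)\cup\{\alpha\}\to K_\beta(z)\cup\{\beta\}
\]
such that for all $\xi<\tau$ in its domain,
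\[
\eps_\tau(\xi)=\eps_{\varphi(\tau)}(\varphi(\xi))
\qquad\text{and}\qquad
s_y(\xi)\simeq s_z(\varphi(\xi)).
\]
\end{definition}

There are only countably many labels, so we may regard them as natural numbers. The colouring of Theorem~\ref{colouring} will be
\begin{equation}\label{defc}
c(x,y)=g_{\rho(x,y)}(y).
\end{equation}

\section{Consequences, Limitations, and Open Questions}\label{consequences}

A colouring of $[\kappa^+]^2$ induces a colouring of any tree of height $\kappa^+$, by applying it to the heights of the nodes. The Main Theorem therefore answers Brodsky's question~\eqref{question} in a strong way.

\begin{corollary}
If $V=L$ and $\kappa$ is not weakly compact, then no tree $T$ of height $(2^{<\kappa})^+$ satisfies $T\to(\kappa+\omega)^2_{\aleph_0}$.
\end{corollary}

This applies, for example, to $\kappa=\aleph_{\omega+1}$, and to the first inaccessible and the first Mahlo cardinal of $L$.

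The forcing in part~(2) of the Main Theorem preserves every measurable cardinal below $\kappa$, since it adds no bounded subsets of $\kappa$. So we have:

\begin{corollary}
If a measurable cardinal is consistent, then Theorem~\ref{Shelah} cannot be proved in ZFC with ``measurable'' in place of ``strongly compact''.
\end{corollary}

A coherent system in an inner model remains one in $V$, provided that $\kappa$ is regular in $V$ and that the inner model computes $\kappa^+$ correctly. Combining Theorem~\ref{colouring} with Section~\ref{morasses} gives:

\begin{corollary}
If $(\kappa^+)^L=\kappa^+$ and $\kappa^+\to(\kappa+\omega)^2_{\aleph_0}$, then $\kappa$ is weakly compact in $L$.
\end{corollary}

By Theorem~\ref{BHT}, the number of colours in the Main Theorem cannot be reduced when $\omega<\log\kappa$. Our argument also needs the tail to be infinite, and says nothing about goals $\kappa+n$ for finite $n$. Finally, the method does not reach weakly compact cardinals:

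\begin{remark}
There is no coherent system at a weakly compact $\kappa$. Indeed, the tree property would give $\eps:\kappa\to2$ with $\eps\rest\alpha=^*\eps_\alpha$ for all $\alpha$. Each $s_y\setminus\eps$ would then be finite. Two points would have the same such set, contradicting~(S3).
\end{remark}

This leaves the following questions. A negative answer to the first would also refute the relation $\kappa^+\to(\kappa^n)^2_{\aleph_0}$ that appears in~\cite[Question~2]{Brodsky}, following~\cite{Kanamori}.

\begin{question}
Does $\kappa^+\to(\kappa+\omega)^2_{\aleph_0}$ hold for every weakly compact $\kappa$?
\end{question}

\begin{question}
What is the consistency strength of the statement that $(2^{<\kappa})^+\to(\kappa+\omega)^2_{\aleph_0}$ for all sufficiently large regular $\kappa$?
\end{question}

\section{Coherent Systems from Morasses}\label{morasses}

We first recall the definitions from~\cite{Velleman1,Velleman2}.

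\begin{definition}
A \emph{simplified $(\kappa,1)$-morass} consists of ordinals $\theta_\alpha$ for $\alpha\le\kappa$, and sets $\F_{\beta\alpha}$ of increasing maps $\theta_\beta\to\theta_\alpha$ for $\beta<\alpha\le\kappa$, such that:
\begin{enumerate}
\item[(M1)] $\theta_0=1$ and $\theta_\kappa=\kappa^+$; for $\beta<\alpha<\kappa$ we have $0<\theta_\alpha<\kappa$ and $|\F_{\beta\alpha}|<\kappa$.
\item[(M2)] $\F_{\gamma\alpha}=\{f\circ g:f\in\F_{\beta\alpha},\ g\in\F_{\gamma\beta}\}$ for $\gamma<\beta<\alpha$.
\item[(M3)] $\F_{\alpha,\alpha+1}=\{\mathrm{id},h_\alpha\}$, where for some $\sigma_\alpha<\theta_\alpha$, the map $h_\alpha$ is the identity below $\sigma_\alpha$ and $h_\alpha(\sigma_\alpha)\ge\theta_\alpha$.
\item[(M4)] If $\alpha$ is a limit, $f_1\in\F_{\beta_1\alpha}$ and $f_2\in\F_{\beta_2\alpha}$, then there are $\gamma$ with $\beta_1,\beta_2<\gamma<\alpha$, and $g\in\F_{\gamma\alpha}$, such that each $f_i$ has the form $g\circ f_i'$ with $f_i'\in\F_{\beta_i\gamma}$.
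\item[(M5)] For $\alpha>0$, the ranges of the maps in $\bigcup_{\beta<\alpha}\F_{\beta\alpha}$ cover $\theta_\alpha$.
\end{enumerate}
It has \emph{linear limits} if to each limit $\alpha<\kappa$ there is assigned a sequence $\langle\beta^\alpha_\delta,f^\alpha_\delta:\delta<\ell^\alpha\rangle$, with $\beta^\alpha_\delta<\alpha$ and $f^\alpha_\delta\in\F_{\beta^\alpha_\delta\alpha}$, such that:
\begin{enumerate}
\item[(L1)] If $\delta<\eta<\ell^\alpha$, then $\beta^\alpha_\delta<\beta^\alpha_\eta$, and $f^\alpha_\delta=f^\alpha_\eta\circ g$ for some $g\in\F_{\beta^\alpha_\delta\beta^\alpha_\eta}$.
\item[(L2)] Every $f\in\F_{\beta\alpha}$ equals $f^\alpha_\delta\circ g$ for some $\delta$ with $\beta<\beta^\alpha_\delta$ and some $g\in\F_{\beta\beta^\alpha_\delta}$.
\item[(L3)] If $\eta<\ell^\alpha$ is a limit and $\bar\alpha=\beta^\alpha_\eta$, then $\bar\alpha$ is a limit, $\ell^{\bar\alpha}=\eta$, and for all $\delta<\eta$ we have $\beta^{\bar\alpha}_\delta=\beta^\alpha_\delta$ and $f^\alpha_\delta=f^\alpha_\eta\circ f^{\bar\alpha}_\delta$.
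\end{enumerate}
\end{definition}

\begin{theorem}[Donder~\cite{Donder}]\label{Donder}
If $V=L$ and $\kappa$ is not weakly compact, then there is a simplified $(\kappa,1)$-morass with linear limits.
\end{theorem}

We will also use the basic lemma of~\cite{Velleman1}:
\begin{equation}\label{unique}
\text{if $f,g\in\F_{\beta\alpha}$ and $f(p)=g(q)$, then $p=q$ and $f\rest p=g\rest p$.}
\end{equation}

\begin{theorem}\label{frommorass}
If there is a simplified $(\kappa,1)$-morass with linear limits, then there is a coherent system at $\kappa$.
\end{theorem}

\begin{proof}
By (M2), (M5) and induction on $\alpha$, the ranges of the maps in $\F_{\beta\alpha}$ cover $\theta_\alpha$ for each single $\beta<\alpha$. So by~\eqref{unique}, each $p<\theta_\alpha$ has a well-defined preimage $\pi_\beta(p)<\theta_\beta$ under these maps. We also put $\pi_\alpha(p)=p$. Define a partial function $s_{\alpha,p}$ on $\alpha$ by
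\[
s_{\alpha,p}(\xi)=
\begin{cases}
\text{undefined}&\text{if }\pi_{\xi+1}(p)<\sigma_\xi,\\
0&\text{if }\sigma_\xi\le\pi_{\xi+1}(p)<\theta_\xi,\\
1&\text{if }\theta_\xi\le\pi_{\xi+1}(p).
\end{cases}
\]
Then $s_{\alpha,p}\rest\beta=s_{\beta,\pi_\beta(p)}$. For $y<\kappa^+$, let $s_y=s_{\kappa,y}$.

For $f\in\F_{\beta\alpha}$, let
\[
s_f=\bigcup_{p\in\range f}s_{\alpha,p}\rest[\beta,\alpha).
\]
This is a function. To see this, fix $\xi\in[\beta,\alpha)$ and factor $f$ through a member of $\F_{\xi,\xi+1}$. If that member is the identity, only the value $0$ can occur at $\xi$; otherwise only $1$ can occur. Furthermore, for $g\in\F_{\gamma\beta}$ we have
\begin{equation}\label{compose}
s_{f\circ g}\rest[\gamma,\beta)=s_g
\qquad\text{and}\qquad
s_{f\circ g}\rest[\beta,\alpha)\subseteq s_f .
\end{equation}

\begin{claim}
There are functions $\eps_\alpha:\alpha\to2$, for $\alpha<\kappa$, that satisfy \textup{(S1)} and are such that $s_f\subseteq^*\eps_\alpha$ for all $\beta<\alpha$ and $f\in\F_{\beta\alpha}$.
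\end{claim}

\begin{proof}
We use recursion on $\alpha$. Let $\eps_0=\emptyset$, and let $\eps_{\alpha+1}$ extend $\eps_\alpha$ by the value $0$. The requirements are preserved at this step by~\eqref{compose}.

Suppose $\alpha$ is a limit, and drop the superscripts $\alpha$. By (L1)--(L3), the sequence $\langle\beta_\delta\rangle$ is increasing, continuous, and cofinal in $\alpha$. Let $g_\delta$ be the unique map with $f_\delta=f_{\delta+1}\circ g_\delta$. Below $\beta_0$, let $\eps_\alpha$ agree with $\eps_{\beta_0}$. On $[\beta_\delta,\beta_{\delta+1})$, let it agree with $s_{g_\delta}$ wherever that is defined, and with $\eps_{\beta_{\delta+1}}$ elsewhere.

We show that $\eps_\alpha\rest\beta_\delta=^*\eps_{\beta_\delta}$, by induction on $\delta$. At a successor $\delta+1$, use $s_{g_\delta}\subseteq^*\eps_{\beta_{\delta+1}}$ and (S1) for the pair $\beta_\delta<\beta_{\delta+1}$. At a limit $\delta$, the two functions are equal, since by~(L3) they were defined from the same data. This gives (S1) at $\alpha$.

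For $\eta\ge\delta$ we have $\range f_\delta\subseteq\range f_\eta$, so~\eqref{compose} gives $s_{f_\delta}\rest[\beta_\eta,\beta_{\eta+1})\subseteq s_{g_\eta}$. Hence $s_{f_\delta}\subseteq\eps_\alpha$. Finally, write any $f\in\F_{\beta\alpha}$ as $f_\delta\circ g$, using~(L2). Then $s_f\subseteq s_{f_\delta}\cup s_g$, and $s_g\subseteq^*\eps_{\beta_\delta}\subseteq^*\eps_\alpha$.
\end{proof}

For $0<\alpha<\kappa$ and $y<\kappa^+$, there is $f\in\F_{0\alpha}$ with $f(0)=\pi_\alpha(y)$. Then $s_y\rest\alpha=s_f$, and (S2) follows from the claim.

For $x<y<\kappa^+$, let $\beta$ be least such that $x$ and $y$ both lie in the range of one map in $\F_{\beta\kappa}$. By (M4) and (M5), such a $\beta<\kappa$ exists and is not a limit. It is not $0$, since $\theta_0=1$. So $\beta=\xi+1$, and we set $\rho(x,y)=\xi$. By minimality, the range of neither member of $\F_{\xi,\xi+1}$ contains both $\pi_\beta(x)$ and $\pi_\beta(y)$. Hence
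\[
\sigma_\xi\le\pi_\beta(x)<\theta_\xi\le\pi_\beta(y),
\]
which gives (S3).

For $\beta<\kappa$, let $F_\beta(y)=\range f\cap(y+1)$, where $f\in\F_{\beta\kappa}$ is any map with $y\in\range f$. By~\eqref{unique}, this does not depend on $f$. For $x<y$, we have $x\in F_\beta(y)$ iff $\rho(x,y)<\beta$. Now (S5) holds because $|F_\beta(y)|<\kappa$. Also (S4) holds, because $y\in F_\beta(z)$ implies $F_\beta(y)=F_\beta(z)\cap(y+1)$.
\end{proof}

\section{Coherent Systems by Forcing}\label{forcing}

The following construction does not use morasses.

\begin{theorem}\label{fromforcing}
Suppose $\kappa^{<\kappa}=\kappa$. There is a $\kappa^+$-c.c.\ forcing that adds no sequences of ordinals of length $<\kappa$, and that adds a coherent system at $\kappa$.
\end{theorem}

\begin{proof}
A condition $p$ consists of:
\begin{itemize}
\item a level $\gamma^p<\kappa$ and a set $a^p\in[\kappa^+]^{<\kappa}$;
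\item functions $\eps_\alpha:\alpha\to2$ for $\alpha\le\gamma^p$, satisfying (S1);
\item partial functions $s^p_y$ from $\gamma^p$ to $2$ for $y\in a^p$, with $s^p_y\subseteq^*\eps_{\gamma^p}$;
\item a function $\rho:[a^p]^2\to\gamma^p$ satisfying (S3) and (S4).
\end{itemize}
We let $q\le p$ iff $\gamma^q\ge\gamma^p$, $a^q\supseteq a^p$, the sequence $\langle\eps_\alpha\rangle$ and the function $\rho$ of $q$ extend those of $p$, and:
\begin{enumerate}
\item $s^q_y\rest\gamma^p=s^p_y$ for $y\in a^p$;
\item if $x\in a^q\setminus a^p$, $y\in a^p$ and $x<y$, then $\rho(x,y)\ge\gamma^p$;
\item $u_{pq}=\bigcup_{y\in a^p}s^q_y\rest[\gamma^p,\gamma^q)$ is a function, and $u_{pq}\subseteq^*\eps_{\gamma^q}$.
\end{enumerate}
This relation is transitive, because $u_{pr}\subseteq u_{pq}\cup u_{qr}$ whenever $r\le q\le p$.

\begin{claim}
The forcing is $\kappa$-strategically closed.
\end{claim}

\begin{proof}
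Player~II moves at even stages, including limit stages, starting with the trivial condition. Write $p_i$ for her moves, and $\gamma_i$ for their levels. She maintains that for all even $i<i'$,
\[
\gamma_i<\gamma_{i'}\qquad\text{and}\qquad \eps_{\gamma_i}\cup u_{p_ip_{i'}}\subseteq\eps_{\gamma_{i'}} .
\]
Suppose Player~I plays $q\le p_i$. Player~II adds the one level $\gamma^q+1$, leaving the points and the functions $s_y$ unchanged. She lets $\eps_{\gamma^q+1}$ extend $\eps_{\gamma_i}\cup u_{p_iq}$, agree with $\eps_{\gamma^q}$ elsewhere below $\gamma^q$, and take the value $0$ at $\gamma^q$. Below $\gamma^q$ this is a finite modification of $\eps_{\gamma^q}$, so the result is a condition below $q$.

At a limit stage, she takes the union of all the data. At the new level $\gamma=\sup_i\gamma_i$, she puts $\eps_\gamma=\bigcup_i\eps_{\gamma_i}$. For $y\in a^{p_i}$, the function $s_y$ agrees exactly with $\eps_\gamma$ from $\gamma_i$ onward. So the result is a condition that extends each $p_i$, and her requirement is maintained.
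\end{proof}

Thus no sequences of length $<\kappa$ are added, and the conditions $p$ with $\gamma^p>\gamma$ are dense for each $\gamma<\kappa$.

\begin{claim}
The forcing is $\kappa^+$-c.c.
\end{claim}

\begin{proof}
Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system argument yields, among any $\kappa^+$ conditions, two conditions $p,p'$ with the same level $\gamma$, the same $\langle\eps_\alpha\rangle$, and the following properties. We have $a^p=r\cup b$ and $a^{p'}=r\cup b'$, where $r$ lies below $b$ and $b$ lies below $b'$, and the order isomorphism $a^p\to a^{p'}$ preserves $\rho$ and the functions $s_y$.

Form a condition of level $\gamma+1$ on $r\cup b\cup b'$. Let $\eps_{\gamma+1}$ extend $\eps_\gamma$ by $0$. Let $s_y(\gamma)$ be $0$ for $y\in b$, be $1$ for $y\in b'$, and be undefined for $y\in r$. Let $\rho(x,y)=\gamma$ for $x\in b$ and $y\in b'$. For a triple $x<y<z$ that meets both $b$ and $b'$, either $\rho(y,z)=\gamma$ or $\rho(x,y)=\rho(x,z)=\gamma$, so (S4) holds. This condition extends both $p$ and $p'$.
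\end{proof}

Any point $y\notin a^p$ can be added to $p$, as follows. Put $\gamma=\gamma^p$, and add one level, extending $\eps_\gamma$ by $0$. Let $s_y=\{(\gamma,1)\}$. For every $x\in a^p$, let $s_x(\gamma)=0$, and give the pair $\{x,y\}$ the $\rho$-value $\gamma$.

It follows that a generic filter yields a structure satisfying (S1)--(S4). For (S5), given $y$ and $\gamma$, take $p$ in the filter with $y\in a^p$ and $\gamma^p>\gamma$. By clause~(2), we have $\{x<y:\rho(x,y)\le\gamma\}\subseteq a^p$.
\end{proof}

\section{The No-Return Lemma}

Fix a coherent system at $\kappa$.

\begin{lemma}[No-Return Lemma]\label{noreturn}
Suppose $\alpha<\kappa$, and $y_0<y_1<\cdots$ are points such that $g_\alpha(y_n)=j$ for all $n$, and $\rho(y_m,y_n)<\alpha$ for all $m<n$. Then there are $m<n$ such that
\[
g_{\rho(y_m,y_n)}(y_n)\ne j .
\]
\end{lemma}

The reason for the lemma is easy to see when the functions $\eps_\tau$ cohere exactly. In that case the structure of $y_n$ at the level $\rho(y_m,y_n)$ is a proper part of its structure at $\alpha$, and so is smaller. In general it may also contain parts of the structure of $y_m$, and counting no longer suffices. Instead, we turn a supposed isomorphism into a map of a finite set to itself, and follow that map around a cycle.

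\begin{proof}
Suppose that the conclusion fails. The sets $K_\alpha(y_n)$ all have the same size $k$. Let $P=\{0,\dots,k-1\}$; we call its elements \emph{positions}. Let $\tau(p,n)$ be the $p$th element of $K_\alpha(y_n)$ in increasing order.

Passing to a subsequence, we may assume that for each $p$ the sequence $\langle\tau(p,n)\rangle_{n<\omega}$ is either constant or strictly increasing. We call $p$ \emph{fixed} or \emph{moving} accordingly. Partition $P$ into \emph{blocks}: each fixed position is a block by itself, and two moving positions are in the same block iff their sequences have the same supremum. The blocks are intervals of $P$.

Choose $m$ sufficiently large, and then $n>m$ sufficiently large. Write
\[
p^0=\tau(p,m),\quad p^1=\tau(p,n),\quad K^0=K_\alpha(y_m),\quad K^1=K_\alpha(y_n).
\]
The choice of $m$ and $n$ ensures:
\begin{enumerate}
\item[(B1)] $p^0\le p^1$, with equality iff $p$ is fixed;
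\item[(B2)] if $p<q$ are in different blocks, then $p^1<q^0$;
\item[(B3)] if $p$ and $q$ are moving and in the same block, then $q^0<p^1$.
\end{enumerate}
In particular, each element of $K^0\cup K^1$ comes from a unique position, and it belongs to $K^0\cap K^1$ iff that position is fixed. Since $K^0$ and $K^1$ are $\alpha$-closed, we have:
\begin{equation}\label{generic}
\text{if $\sigma\in K^i$ and $\xi\in\sigma\setminus K^i$, then $\eps_\sigma(\xi)=\eps_\alpha(\xi)$.}
\end{equation}

Let $\gamma=\rho(y_m,y_n)$ and $K'=K_\gamma(y_n)$. We are assuming that $g_\gamma(y_n)=j$, so $|K'|=k$.

\begin{claim}\label{gamma}
We have $\gamma\in Z_\alpha(y_m)\setminus K^1$ and $K'\subseteq K^0\cup K^1$.
\end{claim}

\begin{proof}
By (S3), $\gamma$ belongs to $Z_\alpha(y_m)$ or to $Z_\alpha(y_n)$. If $\gamma\in K^1$, then Lemma~\ref{closed}(3) gives $K'\subseteq K^1\cap\gamma$, which has fewer than $k$ elements. This proves the first assertion. For the second, apply Lemma~\ref{closed}(3) to $K^0\cup K^1$.
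\end{proof}

We record the label $j$ as a matrix. Its columns are the positions. Its rows are the positions, a symbol $\top$ placed above all of them, and a further symbol $*$. Put $\top^0=\top^1=\alpha$, and define
\begin{align*}
E(p,q)&=\eps_{p^0}(q^0)=\eps_{p^1}(q^1)&&\text{for }q<p\le\top,\\
E(*,q)&=s_{y_m}(q^0)=s_{y_n}(q^1)&&\text{whenever this is defined.}
\end{align*}
A pair $(p,q)$ at which $E$ is defined is called an \emph{entry}.

Let $\varphi:P\cup\{\top\}\to K'\cup\{\gamma\}$ be the increasing bijection. Since $g_\gamma(y_n)=j$, for all entries we have
\begin{equation}\label{iso}
E(p,q)=\eps_{\varphi(p)}(\varphi(q))\quad(p\ne*),
\qquad
E(*,q)=s_{y_n}(\varphi(q)).
\end{equation}
By Claim~\ref{gamma}, we can define $f:P\cup\{\top\}\to P$ by the requirement
\[
\varphi(p)\in\left\{f(p)^0,f(p)^1\right\}.
\]
We also put $f(*)=*$. Notice that $\varphi(\top)=\gamma\in K^0\setminus K^1$.

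An entry $(p,q)$ with $p\neq *$ is \emph{joined} if $\varphi(p)$ and $\varphi(q)$ both lie in $K^0$ or both lie in $K^1$. An entry $(*,q)$ is \emph{joined} if $\varphi(q)\in K^1$. The \emph{successor} of an entry $(p,q)$ is
\[
\begin{cases}
(f(p),f(q))&\text{if $(p,q)$ is joined},\\
(\top,f(q))&\text{otherwise}.
\end{cases}
\]

\begin{claim}\label{successor}
The successor of an entry is an entry with the same value.
\end{claim}

\begin{proof}
For a joined entry, this is immediate from~\eqref{iso} and the definition of $E$. Suppose $(p,q)$ is not joined. If $p\ne*$, then~\eqref{iso} and~\eqref{generic} give $E(p,q)=\eps_\alpha(\varphi(q))$. If $p=*$, the same equation holds, because $\varphi(q)\notin Z_\alpha(y_n)$. In both cases, $\eps_\alpha(\varphi(q))=E(\top,f(q))$.
\end{proof}

The orbit $\top,f(\top),f(f(\top)),\dots$ eventually enters a cycle $C\subseteq P$. Let $d=\max C$, and let $b$ be the element of $C$ with $f(b)=d$.

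\begin{claim}\label{cycle}
We have $\varphi(b)\in K^0\setminus K^1$. If $|C|>1$, then $\varphi(d)\in K^1\setminus K^0$, and $C$ is included in a single block of moving positions.
\end{claim}

\begin{proof}
Suppose first that $C=\{d\}$, so that $b=d$. If $\varphi(d)=d^1$, then every $p$ with $d<p\le\top$ satisfies $\varphi(p)>d^1\ge d^0$, and hence $f(p)>d$. But then the orbit of $\top$ never reaches $d$. So $\varphi(d)=d^0\ne d^1$.

Now suppose $|C|>1$. Then $b<d$, so $\varphi(b)<\varphi(d)$, whereas $f(b)=d>f(d)$. Thus $\varphi(b)$ and $\varphi(d)$ do not lie in a common $K^i$. We cannot have $\varphi(b)=d^1$, since $d^1>f(d)^1\ge\varphi(d)$. This gives the assertions about $\varphi(b)$ and $\varphi(d)$, and shows that $d^0<f(d)^1$. By (B2), the positions $f(d)$ and $d$ lie in the same block $I$, which therefore consists of moving positions.

The elements of $C\setminus I$ lie below $I$. Suppose some $q\in C\cap I$ has $f(q)\notin I$. Since $\varphi$ is increasing, (B2) shows that $f$ also maps all of $C\setminus I$ below $I$. Then $f$ maps $(C\setminus I)\cup\{q\}$ injectively into $C\setminus I$, which is impossible. So $C\cap I$ is closed under $f$, and $C\subseteq I$.
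\end{proof}

The next claim uses the fact that $K'$ is $\gamma$-closed.

\begin{claim}\label{marked}
If $q\in C$ and $q<d$, then $E(d,q)=E(\top,q)$.
\end{claim}

\begin{proof}
We may assume $|C|>1$. Call a position $q$ \emph{marked} if at least one of the following holds:
\begin{enumerate}
\item[(a)] there are $p,p'\in C$ above $q$ with $E(p,q)\ne E(p',q)$;
\item[(b)] $q$ is moving, and there is $p\in C$ above $q$ with $E(p,q)\ne E(\top,q)$.
\end{enumerate}
If a moving position satisfies (a), then it also satisfies (b). We will show that every marked position $r$ equals $f(q)$ for some marked position $q$. Recall that $f$ permutes $C$.

Suppose $r$ is fixed. Choose $p,p'\in C$ such that $f(p),f(p')>r$ and $E(f(p),r)\ne E(f(p'),r)$. Then $\varphi(p)$ and $\varphi(p')$ lie above $r^0=r^1$, and the functions $\eps_{\varphi(p)}$ and $\eps_{\varphi(p')}$ differ there. By Lemma~\ref{closed}(2), applied to the $\gamma$-closed set $K'$, we have $r^0=\varphi(q)$ for some $q\in P$. By~\eqref{iso}, $q$ satisfies (a).

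Suppose $r$ is moving. Choose $p\in C$ such that $f(p)>r$ and $E(f(p),r)\ne E(\top,r)$. Write $\varphi(p)=f(p)^i$. Then $r^i<\varphi(p)$ and
\[
\eps_{\varphi(p)}(r^i)\ne\eps_\alpha(r^i).
\]
There are two cases.
\begin{itemize}
\item $i=0$. We have $\varphi(d)\ge\varphi(p)>r^0$, $\varphi(d)\in K^1$, and $r^0\notin K^1$. By~\eqref{generic}, $\eps_{\varphi(d)}(r^0)=\eps_\alpha(r^0)$. So Lemma~\ref{closed}(2) gives $r^0=\varphi(q)$ for some $q\in P$, and the rows $p$ and $d$ show that $q$ satisfies (a).
\item $i=1$. We have $\gamma>r^1$, $\gamma\in K^0$, and $r^1\notin K^0$. By~\eqref{generic}, $\eps_\gamma(r^1)=\eps_\alpha(r^1)$. So $r^1=\varphi(q)$ for some $q<p$, and $E(p,q)\ne E(\top,q)$. If $q$ is moving, it satisfies (b). If $q$ is fixed, then it lies below the block that includes $C$, so $q<b$. As $\varphi(b)\in K^0$, \eqref{generic} gives $\eps_{\varphi(b)}(r^1)=\eps_\alpha(r^1)$, and the rows $p$ and $b$ show that $q$ satisfies (a).
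\end{itemize}

Thus the set $N$ of marked positions satisfies $N\subseteq f''N$. Since $N$ is finite, it follows that $f''N=N$. If some element of $C$ were marked, then every element of $C$ would be marked. But $d$ is not marked, since no element of $C$ lies above it. So no $q\in C$ is marked. Since the elements of $C$ are moving, the claim follows from the failure of (b).
\end{proof}

\begin{claim}\label{constant}
The value $E(\top,q)$ is the same for all $q\in C$.
\end{claim}

\begin{proof}
We may assume $|C|>1$. Fix $q\in C$; it suffices to show that $E(\top,q)=E(\top,f(q))$. Since $f(q)$ is moving, $\varphi(q)$ lies in exactly one of $K^0$ and $K^1$.

If $\varphi(q)\in K^1$, then the entry $(\top,q)$ is not joined, and Claim~\ref{successor} gives the equation. If $\varphi(q)\in K^0$, then by Claim~\ref{cycle} we have $q<d$, and the entry $(d,q)$ is not joined. So Claims~\ref{marked} and~\ref{successor} give
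\[
E(\top,q)=E(d,q)=E(\top,f(q)).\qedhere
\]
\end{proof}

Let $v$ be this common value. Put $q_1=f(\top)$, so that $q_1^0=\gamma$. Since $\gamma\in Z_\alpha(y_m)$, the pair $(*,q_1)$ is an entry, and
\[
E(*,q_1)\ne E(\top,q_1).
\]
We obtain a contradiction by showing that both sides equal $v$.

Start from either of these two entries, and take successors repeatedly. By Claim~\ref{successor}, the value never changes. The column runs along the orbit of $\top$, so eventually it goes around $C$. The row is always either $*$ or a member of the orbit of $\top$. If the row is ever $\top$ while the column is in $C$, then the value is $v$, as required.

Otherwise, from some point on, all the entries are joined, and the row moves by $f$. The row cannot then be $*$: the column passes through $b$, and $\varphi(b)\notin K^1$ by Claim~\ref{cycle}. So the row is in the orbit of $\top$, and it eventually lies in $C$. But the row stays above the column, and the column passes through $d=\max C$. This is impossible, and the lemma is proved.
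\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{colouring}]
Fix a coherent system at $\kappa$, and define $c$ by~\eqref{defc}. Suppose $Y=\{y_0<y_1<\cdots\}$ is homogeneous in colour $j$. Since $\kappa$ is regular and uncountable,
\[
\gamma=\sup\{\rho(y_m,y_n):m<n<\omega\}<\kappa .
\]
Suppose $x<y_0$ satisfies $c(x,y_n)=j$ for all $n$. By (S5), it suffices to show that $\rho(x,y_0)\le\gamma$.

Suppose instead that $\alpha=\rho(x,y_0)>\gamma$. Applying the two inequalities of (S4) to $x<y_0<y_n$, we get $\rho(x,y_n)=\alpha$ for every $n$. Hence
\[
g_\alpha(y_n)=c(x,y_n)=j\qquad\text{for all }n .
\]
On the other hand, for all $m<n$ we have $\rho(y_m,y_n)<\alpha$ and
\[
g_{\rho(y_m,y_n)}(y_n)=c(y_m,y_n)=j .
\]
This contradicts the No-Return Lemma.

A homogeneous set of order-type $\kappa+\omega$ would provide such a set $Y$ together with $\kappa$ many such points $x$. So there is no such set.
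\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For part~(1), Theorems~\ref{Donder} and~\ref{frommorass} provide a coherent system at $\kappa$, and $2^{<\kappa}=\kappa$ by GCH. For part~(2), the forcing of Theorem~\ref{fromforcing} adds a coherent system, preserves all cardinals and the regularity of $\kappa$, and preserves $2^{<\kappa}=\kappa$. In both cases, Theorem~\ref{colouring} gives
\[
\left(2^{<\kappa}\right)^+=\kappa^+\not\to(\kappa+\omega)^2_{\aleph_0}.\qedhere
\]
\end{proof}

\end{document}
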